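\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\plim}{\stackrel{\PP}{\longrightarrow}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bmm}{\boldsymbol{m}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\me}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\setenumerate{label={\upshape(\roman*)}}

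\begin{document}
\title{Counting induced subgraphs of power-law uniform random graphs through threshold rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Stegehuis's theorem that the induced copies of a fixed graph in a power-law uniform random graph lie on vertices whose degrees solve an optimization problem. A rounding identity and a geometric series replace the singular multiple integrals of the original argument. As originally stated, the theorem fails for some graphs, including $K_{2,4}$. We prove it for exactly the graphs for which it is true, and in expectation for all graphs in the original statement. We also recover the accompanying limit theorem for subgraphs with $\sqrt n$ degrees, and the existence of a linear-time test that separates uniform from rank-1 inhomogeneous random graphs.
\end{abstract}

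\section{Introduction}

The uniform random graph with prescribed degrees is a standard benchmark for deciding whether a small pattern is unusually frequent in a network. When the degrees follow a power law with exponent $\tau\in(2,3)$, the configuration model is rarely simple, so subgraphs have to be counted in the uniform model itself.

Gao, van der Hofstad, Southwell and Stegehuis~\cite{GHSS} did this for triangles, using a switching that Gao and Ohapkin~\cite{GO} extended to forbidden edges (see also~\cite{LMT}). In the erased configuration model, van der Hofstad, van Leeuwaarden and Stegehuis~\cite{HLS} located the copies of a general subgraph by optimizing over the degrees of its vertices. This method has also been applied to geometric random graphs~\cite{MSW}. Stegehuis~\cite{S} joined the two lines of work to treat induced subgraphs of uniform random graphs. The hardest step in~\cite{S}, as in~\cite{HLS}, is to discard the non-optimal degrees. It takes a structural analysis of the optimizers, followed by convergence proofs for two families of singular integrals, carried out region by region and variable by variable.

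In this paper, we replace that step by one identity. The exponent to be optimized is an integral of its values at sign vectors, obtained by rounding at a moving threshold. There are finitely many sign vectors, so a unique optimum beats the others by a fixed margin. The expected number of copies therefore decays geometrically away from the optimal degrees. This argument takes the place of Lemmas~3.2, 5.1 and~5.2, both appendices, and the tail estimates in Sections~4 and~5 of~\cite{S}. Convergence of the limiting integral becomes a consequence. We also prove the switching estimate that we need, so no result on random graphs is imported.

The main theorem of~\cite{S}, Theorem~2.1 there, needs a correction. Section~3.2 of~\cite{S} passes from the order of an expectation to the order of the count itself. This fails when some part of the subgraph is too rare to appear at the optimal degrees, as happens for $K_{2,4}$. For each of the two conclusions of the theorem, we give a condition that is necessary and sufficient. Thus the only cases that we do not prove are ones that we disprove.

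Several ingredients are borrowed. The optimization problem is from~\cite{HLS,S}, and the switching is from~\cite{GHSS,GO}. Threshold rounding is the construction behind the Lov\'asz extension~\cite{L} and its signed version, due to Qi~\cite{Q}. Our condition and variance bound are modeled on the classical treatment of small subgraphs of $G(n,p)$~\cite[Chapter~3]{JLR}.

We describe the model below and state the results in Section~\ref{sec:main}. Sections~\ref{sec:general}--\ref{sec:alg} and Appendix~\ref{app} contain the proofs.

\paragraph{Notation.}
Let $[k]=\{1,\dots,k\}$, $y_+=\max(y,0)$ and $\one=(1,\dots,1)$, and let $\|\cdot\|$ be the maximum norm. The subgraph of $G$ induced on $U$ is $G|_U$. An event holds with high probability (w.h.p.) if its probability tends to one, and $o_\PP(1)$ is a term that tends to zero in probability. Throughout, $n$ is large. Implicit constants may depend on the subgraph and on the constants in Assumption~\ref{ass}.

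\paragraph{Uniform random graphs.}
Let $G$ be uniform among the simple graphs on $[n]$ with a given graphical sequence of positive degrees $d_1,\dots,d_n$. Write $L_n=\sum_v d_v$ and $F_n(j)=|\{v: d_v\le j\}|/n$. Fix $\tau\in(2,3)$ and put
\[
a=1/(\tau-1)\in(\tfrac12,1).
\]

\begin{assumption}[Degree sequence]\label{ass}
There are constants $K_0,K_1,K_2,C>0$ such that, for integers $j\ge1$,
\begin{enumerate}
\item $1-F_n(j)\le K_2j^{1-\tau}$ for all $j$, and $1-F_n(j)\ge K_1j^{1-\tau}$ for $j\le K_0n^a$;
\item $1-F_n(j)=(1+o(1))Cj^{1-\tau}$ whenever $j=O(\sqrt n)$.
\end{enumerate}
\end{assumption}

In~\cite{S} the bounds in (i) are printed for $0\le j\le d_{\max}$, although the lower one cannot hold at either endpoint. We state it in the form in which it is used there, namely to supply vertices of every order of degree up to $n^a$. By the upper bound, $O(nt^{1-\tau})$ vertices have degree at least $t$, so the $j$th largest degree is $O((n/j)^a)$. By dominated convergence, $L_n/n$ has a finite limit $\mu\ge1$.

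\section{Main results}\label{sec:main}

Let $H$ be a connected graph on $[k]$, $k\ge3$, with edge set $\Ecal_H$ and degrees $h_1,\dots,h_k$. Let $V_1$ be its set of leaves, $k_1=|V_1|$ and $k_{2+}=k-k_1$. A \emph{copy} of $H$ is a tuple $\bv=(v_1,\dots,v_k)$ of distinct vertices such that $v_iv_j$ is an edge of $G$ exactly when $ij\in\Ecal_H$. We write $N(H)$ for the number of copies, and $N(H,M)$ for the number in a set $M$ of tuples. For $\bx\in[0,a]^k$, let $M_n^{(\bx)}(\eps)$ consist of the tuples of distinct vertices with $v_i\in I(x_i,\eps)$ for all $i$, where
\[
I(y,\eps)=\{v:\ \eps(\mu n)^y\le d_v\le(\mu n)^y/\eps\}.
\]

\subsection{The optimal degrees}

For a partition $\mathcal P=(S_1,S_2,S_3)$ of $[k]\setminus V_1$, put
\[
\Delta(\mathcal P)=2E_{S_1}-2E_{S_2}+E_{S_1,S_3}-E_{S_2,S_3}+E_{S_1,V_1}-E_{S_2,V_1},
\]
where $E_S$ and $E_{S,S'}$ count the edges of $H$ inside $S$ and between $S$ and $S'$. The optimization problem of~\cite{S} is
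\begin{equation}\label{eq:B}
B(H)=\max_{\mathcal P}B_{\mathcal P},\qquad
B_{\mathcal P}=|S_1|+\frac{|S_2|(2-\tau-k+|S_1|+k_1)-\Delta(\mathcal P)}{\tau-1}.
\end{equation}
When it has a unique maximizer $(S_1^*,S_2^*,S_3^*)$, define
\[
\alpha_i=\begin{cases}0&i\in V_1,\\ 1-a&i\in S_1^*,\\ a&i\in S_2^*,\\ 1/2&i\in S_3^*,\end{cases}
\qquad\qquad
\theta=\frac{3-\tau}{2}\big(k_{2+}+B(H)\big)+\frac{k_1}{2}.
\]
For $W\subseteq[k]$, let
\begin{equation}\label{eq:phi}
\phi_W(\bx)=\sum_{i\in W}\big(1-(\tau-1)x_i\big)
-\sum_{\substack{\{i,j\}\subseteq W\\ ij\in\Ecal_H}}(1-x_i-x_j)_+
-\sum_{\substack{\{i,j\}\subseteq W\\ ij\notin\Ecal_H}}(x_i+x_j-1)_+,
\end{equation}
where $i\ne j$ in both sums, and let $\phi=\phi_{[k]}$. This is the exponent of $n$ that governs the expected number of copies of $H|_W$ on vertices with degrees of order $n^{x_i}$. We call $H$ \emph{admissible} if $\phi_W(\ba)\ge0$ for all $W$. We call it \emph{strictly admissible} if, in addition, $\phi_W(\ba)>0$ whenever $W\not\subseteq S_2^*$.

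\begin{theorem}[General induced subgraphs]\label{thm:general}
Suppose that \eqref{eq:B} has a unique maximizer.
\begin{enumerate}
\item The convergence
\[
N\big(H,M_n^{(\ba)}(\eps_n)\big)\big/N(H)\plim1
\]
holds for every sequence $\eps_n\to0$ if and only if $H$ is admissible. In that case both $N(H)/n^\theta$ and its reciprocal are tight.
\item Finite functions $f,\tilde f$, with $\tilde f(\eps)>0$ for all small $\eps$, such that
\[
\tilde f(\eps)+o_\PP(1)\le N\big(H,M_n^{(\ba)}(\eps)\big)\big/n^\theta\le f(\eps)+o_\PP(1)
\]
for each fixed $\eps\in(0,1)$, exist if and only if $H$ is strictly admissible.
\item Whether or not $H$ is admissible, $\EE N(H)=\Theta(n^\theta)$, and there are $K,c>0$ such that
\[
\EE\big[N(H)-N\big(H,M_n^{(\ba)}(\eps)\big)\big]\le K\eps^cn^\theta\qquad\text{for all }\eps\in(0,1).
\]
\end{enumerate}
\end{theorem}

When all optimal degrees are of order $\sqrt n$, the count has a deterministic limit. The next result is \cite[Theorem~2.2]{S}, which needs no extra condition.

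\begin{theorem}[Induced subgraphs with $\sqrt n$ degrees]\label{thm:sqrt}
Suppose that $H$ has no leaves, that \eqref{eq:B} has a unique maximizer, and that $B(H)=0$. Then
\[
\frac{N(H)}{n^{k(3-\tau)/2}}\plim A(H)=\Big(\frac{C(\tau-1)}{\mu^{(\tau-1)/2}}\Big)^k\int_{(0,\infty)^k}(t_1\cdots t_k)^{-\tau}g(\boldsymbol t)\,\dd\boldsymbol t<\infty,
\]
where $g(\boldsymbol t)=\prod_{ij\in\Ecal_H}t_it_j\big/\prod_{i<j}(1+t_it_j)$.
\end{theorem}

\paragraph{The role of admissibility.}
Theorem~2.1 of~\cite{S} asserts the conclusions of (i) and (ii) whenever the maximizer is unique. Positivity of $\tilde f$ is implicit there, since otherwise the lower bound says nothing. For $H=K_{2,4}$, the maximizer is unique and $S_2^*$ consists of the two non-adjacent vertices of degree four. However, only polylogarithmically many vertices of $G$ have degree at least $n^a/\log n$, and two of them are non-adjacent with probability $n^{1-2a+o(1)}$. So w.h.p.\ they form a clique, and $M_n^{(\ba)}(1/\log n)$ contains no copy of $K_{2,4}$ at all. In contrast, every $H$ with $|S_2^*|\le1$ is strictly admissible. Both examples are checked in Appendix~\ref{app}.

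\subsection{Testing against rank-1 inhomogeneous random graphs}

In a rank-1 inhomogeneous random graph~\cite{BDM,CL}, the vertices carry i.i.d.\ power-law weights $w_v\ge w_{\min}>0$ with exponent $\tau$. Let $\bar w$ be their mean or their empirical average; either choice is allowed. Given the weights, edges appear independently with probability
\begin{equation}\label{eq:irg}
\min\Big(\frac{w_uw_v}{\bar wn},1\Big)\qquad\text{or}\qquad1-\exp\Big(-\frac{w_uw_v}{\bar wn}\Big).
\end{equation}
(The term ``$1-{}$'' is missing from the definition in~\cite{S}, but is used in the proof there.) The next result gives \cite[Theorem~2.3]{S}. The algorithm in~\cite{S} looks for the copies of $K_{2,4}$ that were just ruled out, so we use a different one. As in~\cite{S}, it knows $\tau$ and can read a degree in constant time.

\begin{theorem}\label{thm:alg}
A deterministic algorithm with running time $O(n)$ distinguishes $G$ from both models in \eqref{eq:irg}. Its error probability is at most $n^\gamma\me^{-cn^\beta}$ for some $\gamma,\beta,c>0$.
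\end{theorem}

\paragraph{Organization of the proofs.}
Section~\ref{sec:general} proves Theorem~\ref{thm:general}, apart from the two ``only if'' statements. These are not used elsewhere and are left to Appendix~\ref{app}. Sections~\ref{sec:sqrt} and~\ref{sec:alg} prove Theorems~\ref{thm:sqrt} and~\ref{thm:alg}.

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

\subsection{Subgraph probabilities}

We start with the switching of~\cite{GHSS,GO}. We keep its conclusion as a ratio, because this also controls non-edges whose probability is small.

\begin{lemma}[Adding an edge]\label{lem:switch}
Let $J$ be a graph on a set $U\subseteq[n]$ with $|U|\le\sqrt n$, and let $uv$ be a non-edge of $J$. Put $r_u=d_u-\deg_J(u)$ and $r_v=d_v-\deg_J(v)$. Then, uniformly,
\[
\PP(G|_U=J+uv)=(1+o(1))\frac{r_ur_v}{L_n}\,\PP(G|_U=J).
\]
\end{lemma}

\begin{proof}
Any $O(n^a)$ vertices have total degree at most $\sum_{j\le O(n^a)}O((n/j)^a)=O(n^{1-(1-a)^2})$. Hence all but $o(L_n)$ of the $L_n$ oriented edges avoid any such set. In particular, this applies to the union of $U$ with two closed neighborhoods $\Gamma(\cdot)$.

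A switching deletes three edges $uv,ss',tt'$ and inserts three non-edges $us,vt,s't'$. Here $s,s',t,t'$ lie outside $U$ and are distinct, except that $s=t$ is allowed. It preserves all degrees and changes $G|_U$ from $J+uv$ to $J$.

Consider a graph inducing $J+uv$. Choose an oriented edge $ss'$ avoiding $U\cup\Gamma(u)$, and then an oriented edge $tt'$ avoiding $U\cup\Gamma(v)\cup\Gamma(s')$. Every such choice is valid, so $(1-o(1))L_n^2$ switchings start at this graph.

Now consider a graph inducing $J$. There are $r_ur_v$ choices of neighbors $s$ of $u$ and $t$ of $v$ outside $U$. Every oriented edge $s't'$ avoiding $U\cup\Gamma(s)\cup\Gamma(t)$ completes a reverse switching. So $(1-o(1))r_ur_vL_n$ switchings end at this graph. Double counting gives the claim.
\end{proof}

Let $\QQ$ be the law under which edges are independent with probabilities $p_{uv}=d_ud_v/(L_n+d_ud_v)$. Call a vertex $v$ \emph{light} if $d_v\le\log n$.

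\begin{lemma}[Comparison with independent edges]\label{lem:compare}
Let $\mathcal A$ be an event that prescribes a bounded number of edges and non-edges. Then, uniformly, $\PP(\mathcal A)\le(1+o(1))\QQ(\mathcal A)$. If no light vertex lies in two prescribed edges, then $\PP(\mathcal A)=(1+o(1))\QQ(\mathcal A)$.
\end{lemma}

\begin{proof}
Let $U$ be the set of vertices involved. Call a graph $J$ on $U$ \emph{good} if its light vertices have degree at most one in $J$. Adding an edge $uv$ to $J$ multiplies $\QQ(G|_U=J)$ by exactly $d_ud_v/L_n$. Building $J$ edge by edge, Lemma~\ref{lem:switch} therefore gives
\begin{equation}\label{eq:rho}
\PP(G|_U=J)\le(1+o(1))\,\rho\,\QQ(G|_U=J),\qquad
\rho=\frac{\PP(G|_U\text{ has no edges})}{\QQ(G|_U\text{ has no edges})}.
\end{equation}
For good $J$ this is an asymptotic equality, since then $r_ur_v=(1+o(1))d_ud_v$ at each step.

A pair containing a light vertex has $p_{uv}=O(n^{a-1}\log n)=o(1)$, so $G|_U$ is good with $\QQ$-probability $1-o(1)$. Summing \eqref{eq:rho} over all $J$ thus shows that $\rho=1+o(1)$. Now sum over the $J$ that agree with $\mathcal A$. This proves the first claim. It also proves the second, because under its hypothesis $\QQ(G|_U\text{ is good}\mid\mathcal A)=1-o(1)$.
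\end{proof}

\subsection{Optimizing the exponent by rounding}

The next lemma is the main step.

\begin{lemma}[Linear loss away from the optimum]\label{lem:gap}
If \eqref{eq:B} has a unique maximizer, then $\phi(\ba)=\theta$, and there is a $\delta>0$ such that
\[
\phi(\bx)\le\theta-\delta\|\bx-\ba\|\qquad\text{for all }\bx\in[0,a]^k.
\]
\end{lemma}

\begin{proof}
Put $b=a-\frac12\in(0,\frac12)$, $\bb=\bx-\frac12\one\in[-\frac12,b]^k$ and $c_i=h_i+1-\tau$. Applying $(-y)_+=y_+-y$ to the edge terms of \eqref{eq:phi} gives
\[
\phi(\bx)=\frac{k(3-\tau)}2+\psi(\bb),\qquad
\psi(\bb)=\sum_ic_i\beta_i-\sum_{i<j}(\beta_i+\beta_j)_+.
\]
For $0<t<\frac12$, let $R_t\bb$ have $i$th coordinate $\operatorname{sign}(\beta_i)$ if $|\beta_i|>t$, and $0$ otherwise. This rounding is odd and non-decreasing. Hence $(R_t\bb)_i+(R_t\bb)_j$ is non-negative for all $t$ if $\beta_i+\beta_j\ge0$, and non-positive for all $t$ otherwise. Its positive part therefore commutes with integration over $t$, so that
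\begin{equation}\label{eq:round}
\bb=\int_0^{1/2}R_t\bb\,\dd t\qquad\text{and}\qquad
\psi(\bb)=\int_0^{1/2}\psi(R_t\bb)\,\dd t.
\end{equation}
We maximize the last integrand for each $t$ separately.

For $t\ge b$ we have $R_t\bb\in\{-1,0\}^k$, and on this set $\psi(\bs)=\sum_ic_i\sigma_i$. Since $c_i<0$ for leaves and $c_i>0$ otherwise, the unique maximizer is $-1$ on $V_1$ and $0$ elsewhere. Its value is $(\tau-2)k_1$.

For $t<b$ we maximize over $\{-1,0,1\}^k$. As $\psi$ is strictly decreasing in each leaf coordinate, a maximizer equals $-1$ on $V_1$. Such vectors $\bs$ correspond to partitions $\mathcal P$, with $\sigma_i=-1,1,0$ on $S_1,S_2,S_3$ respectively. They satisfy
\begin{gather*}
\sum_ih_i\sigma_i=\sum_{ij\in\Ecal_H}(\sigma_i+\sigma_j)=-\Delta(\mathcal P)-k_1,\qquad
\sum_i\sigma_i=|S_2|-|S_1|-k_1,\\
\sum_{i<j}(\sigma_i+\sigma_j)_+=|S_2|(|S_2|-1+|S_3|)=|S_2|(k-k_1-|S_1|-1).
\end{gather*}
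Thus $\psi(\bs)=(\tau-1)B_{\mathcal P}+(\tau-2)k_1$, and the maximizer is again unique.

In both ranges of $t$, the maximizer is $R_t\bb^*$, where $\bb^*=\ba-\frac12\one$. Since $b(\tau-1)=(3-\tau)/2$, identity \eqref{eq:round} gives
\[
\phi(\ba)=\tfrac{3-\tau}2k+\tfrac{3-\tau}2B(H)+\tfrac{\tau-2}2k_1=\theta.
\]
Both maximizations are over finite sets. So there is a $\delta>0$, independent of $t$ and $\bb$, with
\[
\psi(R_t\bb)\le\psi(R_t\bb^*)-\delta\|R_t\bb-R_t\bb^*\|.
\]
Integrate over $t$, and use \eqref{eq:round} and the triangle inequality.
\end{proof}

\subsection{Expectation and variance}

There is an $\eps_0>0$ such that, for each fixed $\eps\le\eps_0$ and uniformly in $y\in[0,a]$,
\begin{equation}\label{eq:window}
k\le|I(y,\eps)|=\Theta(n^{1-(\tau-1)y}).
\end{equation}
The upper bound is immediate from Assumption~\ref{ass}(i). For the lower bounds, put $z=(\mu n)^y$. For small $\eps$, the same assumption gives
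\[
|I(y,\eps)|\ge nK_1\lceil\eps z\rceil^{1-\tau}-nK_2\lfloor z/\eps\rfloor^{1-\tau}\ge\tfrac12nK_1\lceil\eps z\rceil^{1-\tau}\ge k.
\]

Let $q_W(\bv)$ be the $\QQ$-probability that $(v_i)_{i\in W}$ is a copy of $H|_W$, and let $q=q_{[k]}$. We have $p_{uv}=\Theta(\min(1,d_ud_v/n))$ and $1-p_{uv}=\Theta(\min(1,n/(d_ud_v)))$. Together with \eqref{eq:window}, this shows that, uniformly in $\bx\in[0,a]^k$ and $\bv\in M_n^{(\bx)}(\eps)$,
\begin{equation}\label{eq:q}
q_W(\bv)\prod_{i\in W}|I(x_i,\eps)|=\Theta(n^{\phi_W(\bx)}).
\end{equation}

\begin{lemma}[Moments at given degrees]\label{lem:moments}
Fix $\eps\le\eps_0$, and let $M=M_n^{(\bx)}(\eps)$ and $X=N(H,M)$. Then $\EE X=O(n^{\phi(\bx)})$. If $x_i\ge1-a$ for all $i\notin V_1$, then $\EE X=\Theta(n^{\phi(\bx)})$ and
\begin{equation}\label{eq:var}
\frac{\Var X}{(\EE X)^2}\le o(1)+O(1)\sum_{\emptyset\ne W\subseteq[k]}n^{-\phi_W(\bx)}\max_{\bv\in M}\big(1-q_W(\bv)\big).
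\end{equation}
All estimates are uniform in $\bx\in[0,a]^k$.
\end{lemma}

\begin{proof}
Each $I(x_i,\eps)$ has at least $k$ elements, so $|M|=\Theta(\prod_i|I(x_i,\eps)|)$. Hence $\EE_\QQ X=\Theta(n^{\phi(\bx)})$ by \eqref{eq:q}. Lemma~\ref{lem:compare} gives $\EE X^r\le(1+o(1))\EE_\QQ X^r$ for $r=1,2$. Under the extra hypothesis only leaves of $H$ can be mapped to light vertices, so also $\EE X=(1+o(1))\EE_\QQ X$. It therefore suffices to prove \eqref{eq:var} under $\QQ$.

Let $Z$ be the vertex set of a tuple $\bu\in M$, and let $M_W$ be the set of $\bv\in M$ with $\{i:v_i\in Z\}=W$. For $\bv\in M_W$, the probability that both tuples are copies is either $0$ or $q(\bu)q(\bv)/q_W(\bv)$. The covariance of the two indicators is thus at most
\[
q(\bu)\,\frac{q(\bv)}{q_W(\bv)}\,\big(1-q_W(\bv)\big),
\]
which vanishes for $W=\emptyset$. Since $|Z|$ is bounded, $|M_W|=O(\prod_{i\notin W}|I(x_i,\eps)|)$, and \eqref{eq:q} gives
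\begin{equation}\label{eq:extend}
\sum_{\bv\in M_W}\frac{q(\bv)}{q_W(\bv)}=O(n^{\phi(\bx)-\phi_W(\bx)}).
\end{equation}
Summing over $\bu$ and $W$ proves \eqref{eq:var}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(iii)]
Consider the grid of points $\bx=\ba+\bmm/\log n$ in $[0,a]^k$, with $\bmm\in\mathbb Z^k$. All degrees lie between $1$ and $O(n^a)$. So each tuple $\bv$ has a grid point with $\log d_{v_i}=x_i\log n+O(1)$ for all $i$. Then $\bv\in M_n^{(\bx)}(\eps_1)$ for a suitable constant $\eps_1\le\eps_0$. Moreover, if $\bv\notin M_n^{(\ba)}(\eps)$, then $\|\bmm\|\ge\log(1/\eps)-O(1)$.

By Lemmas~\ref{lem:gap} and~\ref{lem:moments}, the expected number of copies in $M_n^{(\bx)}(\eps_1)$ is $O(n^\theta\me^{-\delta\|\bmm\|})$. Hence, uniformly in $\eps$,
\[
\EE\big[N(H)-N\big(H,M_n^{(\ba)}(\eps)\big)\big]
\le O(n^\theta)\sum_{\|\bmm\|\ge\log(1/\eps)-O(1)}\me^{-\delta\|\bmm\|}
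=O(\eps^{\delta/2}n^\theta).
\]
Summing over all $\bmm$ gives $\EE N(H)=O(n^\theta)$. Lemma~\ref{lem:moments} with $\bx=\ba$ gives the matching lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(ii), sufficiency]
Let $H$ be strictly admissible, and apply Lemma~\ref{lem:moments} with $\bx=\ba$ and $\eps\le\eps_0$. The terms of \eqref{eq:var} with $W\not\subseteq S_2^*$ tend to zero. For $W\subseteq S_2^*$, the value $\phi_W(\ba)$ is $1-2a<0$ times the number of non-edges in $W$. So $W$ is a clique, $\phi_W(\ba)=0$ and $q_W(\bv)=1-o(1)$, and these terms tend to zero as well. By Chebyshev's inequality,
\begin{equation}\label{eq:conc}
X/\EE X\plim1,\qquad\text{where }\EE X=\Theta(n^\theta).
\end{equation}
For $\eps>\eps_0$, take $f(\eps)=f(\eps_0)$ and $\tilde f(\eps)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(i), sufficiency]
Let $H$ be admissible. By (iii) and Markov's inequality, $N(H)/n^\theta$ is tight and $N(H)-N(H,M_n^{(\ba)}(\eps_n))=o_\PP(1)n^\theta$. It remains to show that $n^\theta/N(H)$ is tight.

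To do so, we move all degrees a constant factor towards $\sqrt n$. Fix $T>0$, and put $\eta=T/\log n$ and $\bx=(1-\eta)\ba+\frac\eta2\one$. Each $\phi_W$ is concave, so
\[
\phi_W(\bx)\ge(1-\eta)\phi_W(\ba)+\eta|W|(3-\tau)/2.
\]
Thus $n^{\phi(\bx)}\ge\me^{-T\theta}n^\theta$, and $n^{-\phi_W(\bx)}\le\me^{-T(3-\tau)/2}$ for $W\ne\emptyset$. Lemma~\ref{lem:moments} with $\eps=\eps_0$ and Chebyshev's inequality give
\[
\limsup_{n\to\infty}\PP\big(N(H)<c'\me^{-T\theta}n^\theta\big)\le K'\me^{-T(3-\tau)/2},
\]
with $c',K'>0$ independent of $T$. Let $T\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sqrt}}\label{sec:sqrt}

The partition $S_3=[k]$ has value $0$, so it is the maximizer. Hence $\ba=\frac12\one$, $\theta=k(3-\tau)/2$ and $\phi_W(\ba)=|W|(3-\tau)/2$. In particular, $H$ is strictly admissible. Fix $\eps\le\eps_0$ and put $X_\eps=N(H,M_n^{(\ba)}(\eps))$.

Let $\nu_n$ be the measure that puts mass $n^{-(3-\tau)/2}$ at $d_v/\sqrt{\mu n}$ for each vertex $v$. By Assumption~\ref{ass}(ii), $\nu_n((t,\infty))\to C\mu^{-(\tau-1)/2}t^{1-\tau}$ for every $t>0$. Tuples in $I(\frac12,\eps)^k$ with a repeated vertex number $o(n^\theta)$. So Lemma~\ref{lem:compare} and weak convergence give
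\[
\frac{\EE X_\eps}{n^\theta}=\int_{[\eps,1/\eps]^k}g\,\dd\nu_n^{\otimes k}+o(1)\longrightarrow A_\eps,
\]
where $A_\eps$ is $A(H)$ with the integral restricted to $[\eps,1/\eps]^k$. By \eqref{eq:conc}, $X_\eps/n^\theta\plim A_\eps$.

Since $\EE X_\eps\le\EE N(H)=O(n^\theta)$, the numbers $A_\eps$ are bounded. By monotone convergence they increase to $A(H)<\infty$ as $\eps\downarrow0$. Finally, $\EE[N(H)-X_\eps]\le K\eps^cn^\theta$ by Theorem~\ref{thm:general}(iii). Apply Markov's inequality and let $\eps\downarrow0$. \qed

\section{Proof of Theorem~\ref{thm:alg}}\label{sec:alg}

A non-edge between two vertices of high degree is polynomially unlikely in $G$, but exponentially unlikely under \eqref{eq:irg}. The same contrast with the erased configuration model is noted in~\cite[Remark~1]{GHSS}. We test for such a non-edge directly.

\paragraph{The algorithm.}
Put $\kappa=(3-\tau)/8$, $D=n^{1/2+\kappa}$ and $m=\lceil n^{2\kappa}\rceil$. Let $U$ consist of the first $m$ vertices with degree in $[D,D\log n]$, or of all of them if there are fewer. Answer ``inhomogeneous'' if $U$ is a clique, and ``uniform'' otherwise. Finding $U$ takes time $O(n)$, and scanning its adjacency lists takes time $O(mD\log n)=o(n)$.

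\paragraph{Uniform input.}
Since $D=o(n^a)$, the number of vertices with degree in $[D,D\log n]$ is $\Theta(nD^{1-\tau})=\Theta(n^{(5-\tau)\kappa})$, which exceeds $m$. So $U$ is a deterministic set of size $m\le\sqrt n$. Condition on the states of all pairs in $U$ but one. By Lemma~\ref{lem:switch}, the odds that the remaining pair is an edge are $O(n^{2\kappa}\log^2n)$, so it is a non-edge with probability at least $n^{-3\kappa}$. By averaging, the same bound holds when we condition on fewer pairs. Revealing the pairs in turn gives
\[
\PP(U\text{ is a clique})\le(1-n^{-3\kappa})^{\binom m2}\le\me^{-n^\kappa/3}.
\]

\paragraph{Inhomogeneous input.}
Both probabilities in \eqref{eq:irg} lie between $1-\me^{-z}$ and $z$, where $z=w_uw_v/(\bar wn)$. Generate the edges from independent uniform variables $\xi_{uv}$ on $[0,1]$. Call $u$ \emph{heavy} if $w_u>\bar wn^{(1+\kappa)/2}$. Two heavy vertices have $z\ge w_{\min}n^\kappa$. So the heavy vertices form a clique, except with probability at most $n^2\me^{-w_{\min}n^\kappa}$.

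If $u$ is not heavy, its degree is at most
\[
Z_u=\big|\{v\ne u:\ \xi_{uv}\le w_vn^{(\kappa-1)/2}\}\big|.
\]
Unconditionally, $Z_u$ is binomial with mean $O(n^{(1+\kappa)/2})=o(D)$, so $\PP(Z_u\ge D)\le(\me\,\EE Z_u/D)^D\le\me^{-D}$. Hence all vertices of $U$ are heavy, except with probability at most $n\me^{-D}$. The algorithm therefore errs with probability at most $n^2\me^{-w_{\min}n^\kappa}+n\me^{-D}$. \qed

\appendix
\section{Necessity of the admissibility conditions}\label{app}

We now prove the ``only if'' statements of Theorem~\ref{thm:general}, and check the two examples of Section~\ref{sec:main}.

\paragraph{Graphs that are not admissible.}
Suppose that $\phi_W(\ba)<0$, and take $\eps_n=1/\log n$. With $\eps_n$ in place of $\eps$, the upper bound in \eqref{eq:q} loses only a power of $\log n$. By Lemma~\ref{lem:compare}, the expected number of copies of $H|_W$ with $v_i\in I(\alpha_i,\eps_n)$ for all $i\in W$ is at most $n^{\phi_W(\ba)+o(1)}\to0$. So $N(H,M_n^{(\ba)}(\eps_n))=0$ w.h.p., which rules out a positive lower bound in (ii). On the other hand, Lemma~\ref{lem:moments} with $\bx=\frac12\one$ shows that $N(H)>0$ w.h.p. The ratio in (i) therefore tends to $0$.

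\paragraph{Graphs that are admissible, but not strictly.}
Here the upper bound in (ii) fails. Fix $\eps\le\eps_0$ and put $Y=N(H,M_n^{(\ba)}(\eps))/n^\theta$. Every moment of $Y$ is bounded in $n$. To see this, pass to $\QQ$ by Lemma~\ref{lem:compare} and sum over the tuples one at a time. Apply \eqref{eq:extend} with $Z$ the set of vertices used so far. By admissibility, each tuple contributes a factor $O(n^\theta)$. Consequently, $Y\le f(\eps)+o_\PP(1)$ would imply
\begin{equation}\label{eq:bounded}
\limsup_{n\to\infty}\EE Y^{2r}\le f(\eps)^{2r}\qquad\text{for every }r.
\end{equation}

Take $W\not\subseteq S_2^*$ with $\phi_W(\ba)=0$. Adding a vertex of $S_2^*$ to $W$ cannot increase $\phi_W(\ba)$, and removing a leaf strictly decreases it. By admissibility, we may therefore assume that $S_2^*\subsetneq W$, and $W$ contains no leaf.

In the expansion of $\EE Y^{2r}$, keep only the following sequences of $2r$ tuples. All tuples use one fixed choice of vertices on $S_2^*$. They are matched into $r$ pairs, and the tuples in a pair agree on $W$. No other vertices coincide. The matching is determined by the sequence, because $W\ne S_2^*$.

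No leaf is shared, so the asymptotic equality in Lemma~\ref{lem:compare} applies. The $\QQ$-probability that all tuples are copies is at least the product of $q(\bu)q(\bv)/q_W(\bv)$ over the matched pairs. Also, $|I(\alpha_i,\eps)|$ is bounded for $i\in S_2^*$ and tends to infinity otherwise. By \eqref{eq:q}, each of the $(2r-1)!!$ matchings thus contributes at least $(1-o(1))c^r$ to $\EE Y^{2r}$, with $c>0$ independent of $r$. This contradicts \eqref{eq:bounded} for large $r$, and completes the proof of Theorem~\ref{thm:general}. \qed

\paragraph{The graph $K_{2,4}$.}
We use the notation from the proof of Lemma~\ref{lem:gap}. If a sign vector $\bs$ has exactly $s$ coordinates equal to $1$, then
\begin{equation}\label{eq:s}
\psi(\bs)=\sum_{i:\sigma_i=1}c_i-s(s-1)-\sum_{i:\sigma_i=-1}c_i-\sum_{i:\sigma_i=0}s.
\end{equation}
For given $s$, a maximizer therefore puts the ones on the largest $c_i$. On the other coordinates it has $\sigma_i=-1$ exactly when $c_i<s$.

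For $K_{2,4}$, two of the $c_i$ equal $5-\tau$ and four equal $3-\tau$. The best values for $s=0,1,2,3$ are $0$, $3\tau-8$, $2\tau-4$ and $-2$. For $s\ge4$ they are negative, as $\sum_ic_i<10$. So for every $\tau\in(2,3)$ the maximizer is unique, and $S_2^*$ is the side of size two. Then $\phi_{S_2^*}(\ba)=1-2a<0$, and $K_{2,4}$ is not admissible.

\paragraph{Graphs with $|S_2^*|\le1$.}
We charge the pair terms of $\phi_W(\ba)$ to the vertices outside $S_2^*$. A leaf has vertex term $1$ and pays less than $1$ for its edge. A vertex $i\in S_1^*$ has $c_i<1$ by \eqref{eq:s}, and hence $h_i=2$. Its vertex term is $2(\tau-1)b$, and it pays at most $b$ for each of its two edges. A vertex of $S_3^*$ has vertex term $(\tau-1)b$, and pays at most $b$ for a non-edge to $S_2^*$. These payments cover all pair terms, and each of these vertices keeps a positive amount. Hence $H$ is strictly admissible.

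\end{document}
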